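# A short proof of the Shmerkin–Wang bound for Furstenberg sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shmerkin and Wang proved that an $(s,t)$-Furstenberg set with $0<t<2$ has Hausdorff dimension at least $s+t/2+\varepsilon(s,t)$. They also proved a discretized version, under a single-scale non-concentration hypothesis, which contains Bourgain's projection and sum-product theorems. We give a short proof of both statements from textbook results. No projection, sum-product or incidence theorem is assumed.

## 1. Introduction

### 1.1. The theorems

A set $\mathcal F\subset\mathbb R^2$ is an *$(s,t)$-Furstenberg set* if there is a family of lines of Hausdorff dimension at least $t$, each of which meets $\mathcal F$ in a set of Hausdorff dimension at least $s$.

**Theorem A** ([SW, Theorem 1.2]). *For $s\in(0,1]$ and $t\in(0,2)$ there is $\varepsilon(s,t)>0$ such that every $(s,t)$-Furstenberg set has Hausdorff dimension at least $s+t/2+\varepsilon(s,t)$.*

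The case $t=1$ covers classical Furstenberg sets [SW, Theorem 1.1]. The 2022 preprint of [SW], whose numbering we follow, also allows $t=2$. That endpoint must be omitted: if $C\subset\mathbb R$ has dimension $s$, then $C\times\mathbb R$ is an $(s,2)$-Furstenberg set of dimension $s+1$.

We state the discretized theorem with weights. Throughout, $\delta=2^{-n}$, logarithms are to base 2, and random variables take finitely many values. For dyadic $r$, let $|A|_r$ be the number of dyadic cubes of side $r$ that meet $A$. Put
$$\pi_\theta(x,y)=y-\theta x .$$
We identify $l=(\theta,\beta)$ with the line $\{\pi_\theta=\beta\}$, and write $T_r(l)=\{q:|\pi_\theta q-\beta|\le r\}$. A *$\delta$-incidence* is a random pair $(p,\ell)$, with $\ell=(\theta,\beta)$, such that
$$p\in[0,1)^2,\qquad |\theta|\le1,\qquad p\in T_{4\delta}(\ell).$$

**Theorem B.** *For $s\in(0,1]$ and $u>0$ there is $\eta>0$ such that the following holds for all sufficiently small $\delta$. Let $M,N\ge1$, and let $(p,\ell)$ be a $\delta$-incidence such that*

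- *(a) $p$ lies in any given dyadic $\delta$-square with probability at most $\delta^{-\eta}N^{-2}$;*
- *(b) $p$ lies in any given ball of radius $N\delta$ with probability at most $\delta^u$;*
- *(c) $\mathbb P(\theta\in J\mid p)\le\delta^{-\eta}|J|^s$ for every interval $J$ of length $|J|\ge\delta$;*
- *(d) $\mathbb P(\ell=l\mid p)\le1/M$ for every line $l$.*

*Then $\ell$ takes at least $\delta^{-\eta}MN$ values.*

In [SW], $P$ is a subset of the unit disc, and each $p\in P$ has a family $\mathcal T(p)$ of at least $M$ dyadic $\delta$-tubes through it. For $|J|\ge\delta$, a proportion $O(\delta^{-\epsilon}|J|^s)$ of these have slope in $J$. Keep one point of $P$ in each $\delta$-square that it meets. Choose $p$ uniformly among these points, and let $\ell$ be the axis of a uniformly chosen tube of $\mathcal T(p)$. Shrink by a factor of 4 and translate into the unit square. Constant factors are absorbed by decreasing $u$ and $\eta$. For small $\epsilon$, Theorem B then gives both discretized statements of [SW] for $\mathcal T=\bigcup_p\mathcal T(p)$.

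- **[SW, Theorem 1.5].** If $|P\cap B|_\delta\le\delta^u|P|_\delta$ for all balls $B$ of radius $\delta|P|_\delta^{1/2}$, then $|\mathcal T|\ge\delta^{-\eta}M|P|_\delta^{1/2}$. Take $N=|P|_\delta^{1/2}$.
- **[SW, Proposition 1.3].** If $0<t<2$ and $|P\cap Q|_\delta\le\delta^{-\epsilon}r^t|P|_\delta$ for all dyadic squares $Q$ of side $r\in[\delta,1]$, then $|\mathcal T|\ge M\delta^{-t/2-\eta}$. Take $N=\delta^{-t/2}$ and $u=t(2-t)/4$.

### 1.2. Previous work

The bound $s+t/2$ is elementary; see Wolff [W], Molter–Rela [MR] and Héra [H]. The first improvement, for $(s,t)=(1/2,1)$, is due to Katz–Tao [KT] and Bourgain [B1].

The proof in [SW] uses the $2s+\varepsilon$ theorem of Orponen and Shmerkin [OS1], their induction-on-scales proposition, and Shmerkin's multiscale decomposition [S]. The theorem of [OS1] is the main result of a 74-page paper and itself rests on Bourgain's projection theorem [B2]. O'Regan, Shmerkin and Wang [ORSW] have since given a short proof of Bourgain's theorem.

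Sharp bounds are now known. Ren and Wang [RW], building on Orponen–Shmerkin [OS2], proved the bound $\min\{s+t,(3s+t)/2,s+1\}$. From it, Orponen and Shmerkin [OS3] deduced the sharp form of [SW, Theorem 1.5]. These proofs also depend on [B2] and [OS1].

### 1.3. What is new

The contribution is the proof, which replaces this whole chain of results, including Bourgain's theorem. Besides basic real analysis and Shannon entropy, it uses only the Plünnecke–Ruzsa inequality, the Balog–Szemerédi–Gowers theorem and Frostman's lemma. It uses compactness and gives no explicit value of $\eta$.

Two observations make it short.

1. The mutual information $I(p;\ell)$ is exactly additive over scales. Moreover, the first few digits of the slope carry little information in total, so at almost every scale they are nearly independent of the point. This reduces the problem to an $L^2$ estimate and a projection theorem for *regular* measures (Section 6).

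2. For regular measures, the sum-product step only has to produce good slopes that are dense at a very coarse scale $\rho=\delta^{1/k}$. Losses of $\rho^{-O(1)}$ are then harmless, so we may divide freely, and the step becomes a short counting argument (Section 4). The same $L^2$ estimate, applied on $k$ consecutive ranges of scales, finishes the proof (Section 5).

Several ideas are borrowed, although their proofs are included.

- The analysis of equality in the elementary bound is the starting point of [SW].
- Step 2 of Section 6 is an entropy counterpart of H. Wang's reduction of regular Furstenberg estimates to projections, which appears in [OS2].
- Profiles are limits of the branching functions used in [S, OS1]. Summing entropy over scales follows Hochman–Shmerkin [HS]. Lutz and Stull [LS] studied Furstenberg sets using algorithmic information.
- Lemma 2 is a form of the Fu–Ren bound [FR]. Its proof uses the high–low method [GSW], in the physical-space form that goes back to Roth (see [CPZ]).
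- Looking for a gap in a set of ratios comes from Guth–Katz–Zahl [GKZ]. The passage from three projections to sumsets follows [B2].

## 2. Profiles and zooming

We write $X\lesssim Y$ for $X\le CY$ with $C$ a constant. In arguments by contradiction, all objects depend on $n$, which tends to infinity along a sequence, and we pass to subsequences freely. Then $X\lessapprox Y$ means $X\le 2^{o(n)}Y$, uniformly in the points, squares, scales and slopes involved. We write $X\approx Y$ if $X\lessapprox Y\lessapprox X$.

For $a\in[0,1]$, put $\delta_a=2^{-\lfloor an\rfloor}$, and let $p_a$ be the dyadic square of side $\delta_a$ containing $p$. Let $w_r(\mu)$ be the largest $\mu$-mass of a dyadic square of side $r$.

Let $f:[0,1]\to[0,2]$ be nondecreasing and 2-Lipschitz, with $f(0)=0$. A sequence of finitely supported probability measures $\mu$ on the plane *has profile $f$* if, uniformly in $a$,
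$$|\operatorname{spt}\mu|_{\delta_a}\lessapprox\delta^{-f(a)},\qquad w_{\delta_a}(\mu)\lessapprox\delta^{f(a)}. \tag{1}$$
A point $p$ with law $\mu$ then has entropy $H(p_a)=f(a)n+o(n)$. The profile is unchanged by conditioning on a set of mass $\gtrapprox1$. It is also unchanged by affine maps with bi-Lipschitz constant $\lessapprox1$.

**Lemma 1.** *For any sequence of finitely supported probability measures $\mu$ on $[0,1)^2$ there are sets $E$ with $\mu(E)\gtrapprox1$ such that, along a subsequence, $\mu(\,\cdot\mid E)$ has a profile.*

*Proof.* Discard the $\delta$-squares of mass less than $\delta^3$. Their total mass is at most $\delta$. Select the scales $2^{-j}\ge\delta$ with $j\geq 0$ a multiple of $\lceil\sqrt n\rceil$. Label each remaining point of the support by the integers $\lfloor-\log\mu(Q)\rfloor$, where $Q$ runs over the dyadic squares of the selected scales containing it. There are at most $(3n+1)^{\sqrt n+1}=2^{o(n)}$ labels, so some label class $E$ has mass $\gtrapprox1$.

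At a selected scale $r$, the squares meeting $E$ have equal $\mu$-mass up to a factor of 2. Hence $w_r(\mu(\,\cdot\mid E))\lessapprox1/|E|_r$. Comparison with the next selected scale above $r$ extends this to all dyadic $r\in[\delta,1]$.

The functions $a\mapsto n^{-1}\log|E|_{\delta_a}$ are nondecreasing, and 2-Lipschitz up to an error $O(1/n)$. By Arzelà–Ascoli a subsequence converges uniformly, and its limit is the profile. ∎

**Zooming.** Let $(p,\ell)$ be $\delta$-incidences such that the law $\mu$ of $p$ has profile $f$. Fix $0\le a<b\le1$ and put $\Delta=\delta_b/\delta_a$. Apply the homothety taking $p_a$ to $[0,1)^2$ to the lower left corner of $p_b$ and to $\ell$. This gives a point $q$ and a line $\tilde\ell$ of the same slope as $\ell$, with $q\in T_{6\Delta}(\tilde\ell)$. Thus, conditionally on $p_a$, the pair $(q,\tilde\ell)$ is a $2\Delta$-incidence, and
$$I(q;\tilde\ell\mid p_a)=I(p_b;\ell\mid p_a).$$

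Let $\mu^Q$ be the law of $q$ given $p_a=Q$. For $c\in[a,b]$ and $r=\delta_c/\delta_a$, (1) gives
$$\begin{aligned}
\mathbb E\,|\operatorname{spt}\mu^{p_a}|_r&\le w_{\delta_a}(\mu)\,|\operatorname{spt}\mu|_{\delta_c}\lessapprox\delta^{f(a)-f(c)},\\
\mathbb E\,w_r(\mu^{p_a})&\le|\operatorname{spt}\mu|_{\delta_a}\,w_{\delta_c}(\mu)\lessapprox\delta^{f(c)-f(a)}.
\end{aligned}\tag{2}$$

## 3. An $L^2$ estimate

In this section $r$ is always dyadic.

**Lemma 2.** *Let $s\in(0,1]$ and $\gamma\in(0,1)$. Let $(p,\ell)$ be a $\delta$-incidence, where $p$ has law $\mu$ and $\mathbb P(\theta\in J\mid p)\le K|J|^s$ for $|J|\ge\delta$. Then*
$$I(p;\ell)\ge\gamma\log(1/\delta)-\log(K\mathcal E)-O_{s,\gamma}(1),\qquad\text{where}\quad \mathcal E=\sum_{\delta\le r\le1}r^{s-2}w_r(\mu).$$

*Proof.* Constants may depend on $s$ and $\gamma$. Put $m_r(l)=\mu(T_r(l))$. For each value $l$ of $\ell$, let
$$\Lambda(l)=\max_{r\ge4\delta}r^{-\gamma}m_r(l).$$
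Since $m_8(l)=1$, the maximum is attained at some scale $r(l)\le8$.

The law of $p$ given $\ell$ is supported in $T_{4\delta}(\ell)$. Its relative entropy with respect to $\mu$ is therefore at least $-\log m_{4\delta}(\ell)$. Averaging and using Jensen's inequality,
$$I(p;\ell)\ge\gamma\log\frac1{4\delta}-\log\mathbb E\Lambda(\ell).$$
It remains to prove that $\mathbb E\Lambda(\ell)\lesssim K\mathcal E$.

Fix a power of two $L$ with $L^{1-\gamma}\ge16$. On the $(\theta,\beta)$-plane define
$$D_r=\frac{m_{4r}}{4r}-\frac{m_{Lr}}{Lr}.$$
Let $V$ be a dyadic $r$-square of this plane that contains a value $l$ of $\ell$ with $r(l)=r$. Among such values, choose $l$ with $\Lambda=\Lambda(l)$ largest.

For $l'\in V$ and $R>0$ we have $T_R(l)\cap[0,1)^2\subset T_{R+2r}(l')$, and likewise with $l$ and $l'$ exchanged. This has two consequences. First, for all $l'\in V$,
$$D_r(l')\ge\frac{m_r(l)}{4r}-\frac{m_{2Lr}(l)}{Lr}\ge\Lambda r^{\gamma-1}\Big(\frac14-2L^{\gamma-1}\Big)\ge\frac{\Lambda r^{\gamma-1}}8 .$$
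Second, if $\ell\in V$, then $p\in T_{4r}(l)$ and $\theta$ lies in a fixed interval of length $r$. So $\mathbb P(\ell\in V)\le Kr^sm_{4r}(l)\le4K\Lambda r^{s+\gamma}$. Together these give
$$\mathbb E\big[\Lambda(\ell)\mathbf 1_{\{\ell\in V,\ r(\ell)=r\}}\big]\le4K\Lambda^2r^{s+\gamma}\lesssim Kr^{s-\gamma}\int_VD_r^2 .$$
Let $\chi(\theta)=\max\{0,10-|\theta|\}$, so that $\chi\ge1$ on $V$. Summing over $V$ and $r$, and using $r^{-\gamma}\lesssim r^{-1}$ for $r\le 8$,
$$\mathbb E\Lambda(\ell)\lesssim K\sum_{\delta\le r\le8}r^{s-1}\iint D_r^2\,\chi(\theta)\,d\beta\,d\theta. \tag{3}$$

We have $D_r(\theta,\beta)=\int\psi(\pi_\theta q-\beta)\,d\mu(q)$, where
$$\psi=(4r)^{-1}\mathbf 1_{[-4r,4r]}-(Lr)^{-1}\mathbf 1_{[-Lr,Lr]}.$$
The function $\Psi=\psi*\psi$ has integral zero, is $O(1/r)$, and is supported in $[-2Lr,2Lr]$. The double integral in (3) equals $\iint \Xi(q-q')\,d\mu(q)\,d\mu(q')$, where
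$$\Xi(x,y)=\int\Psi(y-\theta x)\chi(\theta)\,d\theta .$$

We claim that $|\Xi(v)|\lesssim r(r+|v|)^{-2}$. Note that $\Xi(x,y)=0$ unless $|y|\lesssim|x|+r$. If $|x|\le r$, the trivial bound $O(1/r)$ proves the claim. If $|x|>r$, we may replace $\chi(\theta)$ by $\chi(\theta)-\chi(y/x)$, because $\int\Psi=0$. The integrand is then $O(1/|x|)$ and is supported where $|\theta-y/x|\lesssim r/|x|$. This gives $O(r/x^2)$, as claimed.

Substituting in (3),
$$\mathbb E\Lambda(\ell)\lesssim K\iint\sum_{r\ge\delta}\frac{r^s}{(r+|q-q'|)^2}\,d\mu\,d\mu\lesssim K\iint(\delta+|q-q'|)^{s-2}\,d\mu\,d\mu\lesssim K\mathcal E .\qquad∎$$

**Corollary 3.** *Let $(p,\ell)$ be $\delta$-incidences such that the law of $p$ has profile $f$. Fix $s\in(0,1]$ and $0\le a<b\le1$. If $\mathbb P(\theta\in J\mid p)\lessapprox|J|^s$ for $|J|\ge\delta^{b-a}$, then*
$$\frac1nI(p_b;\ell\mid p_a)\ge b-a+\min_{a\le c\le b}\big[f(c)-f(a)-(2-s)(c-a)\big]-o(1).$$

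*Proof.* Apply Lemma 2 to the zoomed pair $(q,\tilde\ell)$, conditionally on $p_a$. The slope hypothesis passes to this pair by averaging over $p\in p_b$. Now average over $p_a$, using Jensen's inequality and the second line of (2). Finally, take $\gamma$ arbitrarily close to 1. ∎

## 4. Good dilates are dense at a coarse scale

We use two standard facts. All sets in them are finite and nonempty, $K\ge1$, and all constants are absolute.

**(PR)** *If $A,B_1,B_2,B_3\subset\mathbb R$ and $|A+B_i|_\delta\le K|A|_\delta$ for each $i$, then $|B_1+B_2\pm B_3|_\delta\lesssim K^3|A|_\delta$.*

This follows from the Plünnecke–Ruzsa inequality [TV, §6.5], which says that $|A+B|\le K|A|$ implies $|iB-jB|\le K^{i+j}|A|$ for the iterated sumsets $iB$ and $jB$. Round to $\delta\mathbb Z$ and take $B=B_1\cup B_2\cup B_3$. For two summands, take $B_3=\{0\}$.

**(BSG)** *Suppose that $\Gamma\subset\mathbb Z^2$ has at least $N^2/K$ points, and that its images under $x$, $y$ and $x+y$ each have at most $KN$ points. Then there is $A\subset x(\Gamma)$ with $|A|\gtrsim K^{-O(1)}N$ and $|A+A|\lesssim K^{O(1)}N$.*

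This is the Balog–Szemerédi–Gowers theorem [TV, Theorem 2.29], followed by the Plünnecke–Ruzsa inequality.

From now on $zA$ denotes the dilate $\{zx:x\in A\}$. The next lemma is the whole sum-product part of the proof. What matters is that its exponent $C$ is independent of both $\rho$ and $\delta$.

**Lemma 4.** *For $\sigma>0$ there is $C=C(\sigma)\ge2$ such that the following holds for all $0<\rho\le1/C$, all $\delta$, and all finite nonempty $A\subset\mathbb R$. Let $Z\subset[-1/\rho,1/\rho]$ be $\rho$-separated, with $|Z|\ge\rho^{-\sigma}$. Suppose that*
$$|A+zA|_\delta\le\rho^{-1}|A|_\delta\qquad(z\in Z\cup\{1\}).$$
*Then every point of $[0,1]$ is within $\rho$ of some $z\in[0,1]$ with $|A+zA|_\delta\le\rho^{-C}|A|_\delta$.*

*Proof.* Let $\Omega_j=\{z\in\mathbb R:|A+zA|_\delta\le\rho^{-5^j}|A|_\delta\}$. These sets increase with $j$, and $\Omega_0\supset Z\cup\{0,1\}$. We have $A+(z\pm w)A\subset A+zA\pm wA$. If $|w|\ge\rho$, we also have $|A+(z/w)A|_\delta\lesssim\rho^{-1}|wA+zA|_\delta$. So for small $\rho$, (PR) gives
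$$z,w\in\Omega_j\quad\Longrightarrow\quad z\pm w\in\Omega_{j+1},\quad\text{and}\quad z/w\in\Omega_{j+1}\ \text{ if }|w|\ge\rho. \tag{4}$$

Starting from $S_0=\{0\}$, we try to construct $\rho^2$-separated sets
$$S_i\subset\Omega_{7i}\cap[-i/\rho,i/\rho],\qquad |S_i|=|Z|^i .$$
Given $S_i$, consider the finite set
$$R=\{0,1\}\cup\Big\{\frac{v'-v}{z-z'}:\ v,v'\in S_i,\ z,z'\in Z,\ z\ne z'\Big\}.$$
By (4), $R\subset\Omega_{7i+2}$. If consecutive points of $R\cap[0,1]$ are always at most $2\rho$ apart, stop.

Otherwise, let $w$ be the midpoint of a longer gap. Then $\rho\le w\le1$ and $\operatorname{dist}(w,R)\ge\rho$. Since $2\in\Omega_1$, (4) gives $w\in\Omega_{7i+4}$. Put $S_{i+1}=S_i+wZ$. Writing $wz=z/(1/w)$, we see from (4) that $S_{i+1}\subset\Omega_{7i+7}$. For $z\ne z'$,
$$|(v+wz)-(v'+wz')|=|z-z'|\,\Big|w-\frac{v'-v}{z-z'}\Big|\ge\rho^2 .$$
The lower bound $\rho^2$ also holds if $z=z'$ and $v\ne v'$. So $S_{i+1}$ has the required properties.

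The existence of $S_i$ implies $\rho^{-i\sigma}\le2i\rho^{-3}+1$. This is false for $i=\lceil4/\sigma\rceil$ and small $\rho$. Hence the construction stops at some $i<\lceil4/\sigma\rceil$, and $R\cap[0,1]$ then provides the required numbers. ∎

## 5. Projections of regular measures

Call a finitely supported probability measure $\mu$ on $[0,1)^2$ *$(\delta,t,\epsilon)$-regular* if
$$|\operatorname{spt}\mu|_r\le\delta^{-\epsilon}r^{-t}\quad\text{and}\quad w_r(\mu)\le\delta^{-\epsilon}r^t\qquad\text{for all dyadic }r\in[\delta,1].$$
We now prove the regular case of Bourgain's projection theorem.

**Proposition 5.** *For $s\in(0,1]$ and $t\in(0,2)$ there is $\epsilon\in(0,1)$ such that the following holds for all small $\delta$. Let $\mu$ be $(\delta,t,\epsilon)$-regular. Let $\nu$ be a finitely supported probability measure on $[-1,1]$ with $\nu(J)\le\delta^{-\epsilon}|J|^s$ for $|J|\ge\delta$. If sets $G_\theta\subset\operatorname{spt}\mu$ satisfy $|\pi_\theta G_\theta|_\delta\le\delta^{-t/2-\epsilon}$ for all $\theta\in\operatorname{spt}\nu$, then*
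$$\int\mu(G_\theta)\,d\nu(\theta)<\delta^\epsilon .$$

*Proof.* Otherwise there is a sequence of counterexamples with $\epsilon\to0$ and $\delta\to0$. The measures $\mu$ then have profile $f(a)=ta$. Put $N=\delta^{-t/2}$.

**Step 1: three projections.** Let $\kappa=\delta^\epsilon/2$ and $P=\{p:\nu\{\theta:p\in G_\theta\}\ge\kappa\}$. Then $\mu(P)\ge\kappa$. Define $\tau\approx1$ by $\delta^{-\epsilon}(2\tau)^s=\kappa/4$, so that intervals of radius $\tau$ have $\nu$-mass at most $\kappa/4$.

Draw three independent slopes $\theta_1,\theta_2,\theta_3$ from $\nu$. For each $p\in P$, with probability at least $\kappa^3/4$, they are pairwise more than $\tau$ apart and $p$ lies in all three sets $G_{\theta_i}$. We can therefore fix such a separated triple for which
$$E=P\cap G_{\theta_1}\cap G_{\theta_2}\cap G_{\theta_3}\qquad\text{has}\qquad\mu(E)\gtrapprox1 .$$

Introduce the coordinates $X=(\theta_3-\theta_1)\pi_{\theta_2}$ and $Y=(\theta_2-\theta_3)\pi_{\theta_1}$. The linear map $\Phi=(X,Y)$ has norm $O(1)$, and its inverse has norm $\lessapprox1$. For $\theta\ne\theta_2$,
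$$Y+z(\theta)X=\frac{(\theta_2-\theta_3)(\theta_2-\theta_1)}{\theta_2-\theta}\,\pi_\theta,\qquad z(\theta)=\frac{(\theta_2-\theta_3)(\theta-\theta_1)}{(\theta_3-\theta_1)(\theta_2-\theta)}. \tag{5}$$
In particular $z(\theta_3)=1$. So each of $X$, $Y$ and $X+Y$ maps $E$ into $\lessapprox N$ intervals of length $\delta$. Each $\delta$-square in the new coordinates has mass $\lessapprox N^{-2}$.

**Step 2: small sumsets.** In the new coordinates, $E$ meets $\lessapprox N$ columns of the $\delta$-grid. Discard those in which $E$ has less than half of its average mass per column. In each remaining column, $E$ has mass $\gtrapprox1/N$. At least half of the mass of $E$ remains, and it occupies $\gtrapprox N^2$ squares.

Apply (BSG) to these squares. It selects $\gtrapprox N$ of the remaining columns. The part $E_1$ of $E$ in them satisfies $\mu(E_1)\gtrapprox1$ and $|X(E_1)+X(E_1)|_\delta\lessapprox N$. Repeat the argument for $E_1$, with rows in place of columns. We obtain $E_2\subset E_1$ with $\mu(E_2)\gtrapprox1$ such that $A=X(E_2)$ and $B=Y(E_2)$ satisfy
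$$|A+A|_\delta\lessapprox N,\qquad|B+B|_\delta\lessapprox N .$$
Since $|A|_\delta|B|_\delta\gtrapprox N^2$, we also have $|A|_\delta\approx|B|_\delta\approx N$.

**Step 3: many good dilates.** Let $\Theta$ be the set of $\theta\in\operatorname{spt}\nu$ with
$$|\theta-\theta_2|>\tau\qquad\text{and}\qquad\mu(E_2\cap G_\theta)\ge\kappa\mu(E_2)/4.$$
It contains $\theta_3$. Since $E_2\subset P$, the integral of $\mu(E_2\cap G_\theta)$ over $|\theta-\theta_2|>\tau$ is at least $3\kappa\mu(E_2)/4$. Hence $\nu(\Theta)\ge\kappa/2$. For $\theta,\theta'\in\Theta$, the formula for $z$ gives
$$|z(\theta)|\le4\tau^{-2},\qquad|z(\theta)-z(\theta')|\ge\tau^2|\theta-\theta'|/8. \tag{6}$$

Fix $\theta\in\Theta$ and put $z=z(\theta)$. By (5), $Y+zX$ maps $E_2\cap G_\theta$ into $\lessapprox N$ intervals of length $\delta$. One of them receives mass $\gtrapprox1/N$. So there is $F\subset A\times B$ with $|F|_\delta\gtrapprox N$ on which $y+zx$ varies by at most $\delta$.

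Choose $\gtrapprox|B+zA|_\delta$ points of $A\times B$ at which the values of $y+zx$ are $(3+|z|)\delta$-separated. The translates of $F$ by these points lie in $(A+A)\times(B+B)$, and no two of them meet the same $\delta$-square. Thus $N|B+zA|_\delta\lessapprox N^2$, that is, $|B+zA|_\delta\lessapprox N$.

Taking $\theta=\theta_3$, and then applying (PR) with base set $B$, we get
$$|A+B|_\delta\lessapprox N,\qquad|A+zA|_\delta\lessapprox N\quad(z\in z(\Theta)). \tag{7}$$

**Step 4: too many good dilates.** Let $C=C(s/2)$ be given by Lemma 4. As $0<t<2$, we can fix an integer $k\ge1$ with
$$t/2+3C/k<\min\{t,1\}. \tag{8}$$
Put $\rho=\delta^{1/k}$. By (6) and the hypothesis on $\nu$, a maximal $\rho$-separated subset $Z$ of $z(\Theta)$ has $\gtrapprox\rho^{-s}$ elements. By (6) and (7), Lemma 4 applies with $\sigma=s/2$ for large $n$. It yields a $\rho$-separated set $Z'\subset[0,1]$ with $|Z'|\gtrsim1/\rho$ and $|A+zA|_\delta\le\rho^{-C}|A|_\delta$ for all $z\in Z'$. By (7) and (PR) with base set $A$,
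$$|B+zA|_\delta\lessapprox\rho^{-3C}N\qquad(z\in Z'). \tag{9}$$

Draw a point from $\mu(\,\cdot\mid E_2)$, apply $\Phi$, and move the result into $[0,1)^2$ by a fixed homothety. Call this point $p$. Its law still has profile $ta$. Independently, choose $z$ uniformly from $Z'$. Put $\ell=(-z,\beta)$, where $\beta=\delta\lfloor\pi_{-z}p/\delta\rfloor$. By independence and (9),
$$I(p;\ell)\le H(\beta\mid z)\le(t/2+3C/k+o(1))\,n .$$

On the other hand, $\mathbb P(-z\in J\mid p)\lesssim|J|$ for $|J|\ge\rho$. So Corollary 3 applies, with 1 in place of $s$, on each interval $[j/k,(j+1)/k]$. Each interval contributes at least $\min\{t,1\}\,n/k-o(n)$. By the chain rule,
$$I(p;\ell)\ge\sum_{j=0}^{k-1}I\big(p_{(j+1)/k};\ell\mid p_{j/k}\big)\ge(\min\{t,1\}-o(1))\,n .$$
This contradicts (8). ∎

## 6. Proof of Theorem B

Suppose that the theorem fails for some $s$ and $u$. Take a sequence of counterexamples with $\eta\to0$ and $\delta\to0$. Condition $p$ on the set given by Lemma 1, so that its law $\mu$ has a profile $f$. This preserves (c) and (d), and it preserves (a) and (b) up to factors $\lessapprox1$.

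By (a), $N\lessapprox\delta^{-1}$, so we may assume that $n^{-1}\log N\to\alpha\in[0,1]$. Then (a) and (b) give
$$f(1)\ge2\alpha,\qquad f(1-\alpha)\ge u>0. \tag{10}$$

Write $\mathcal I(a,b)=n^{-1}I(p_b;\ell\mid p_a)$. By the chain rule, $\mathcal I$ is additive over adjacent intervals. Since $\ell$ takes $\lessapprox MN$ values, (d) gives
$$\mathcal I(0,1)\le\frac{H(\ell)-H(\ell\mid p)}n\le\alpha+o(1). \tag{11}$$

### Step 1: the elementary bound is an equality at all scales

Fix $a\le b$, and let $\ell'$ be a conditionally independent copy of $\ell$ given $p_b$. Fix $\gamma\in(0,1)$. By (c), the slopes of $\ell$ and $\ell'$ differ by at least $\delta^\gamma$ with probability $1-o(1)$. In that case, the two lines leave only $O(\delta^{-\gamma})$ possibilities for $p_b$. In any case there are at most $\delta^{-2}$. As $\gamma$ is arbitrary, $H(p_b\mid\ell,\ell')=o(n)$.

By conditional independence and subadditivity of entropy,
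$$2I(p_b;\ell\mid p_a)\ge I(p_b;\ell,\ell'\mid p_a)=H(p_b\mid p_a)-o(n).$$
Thus $\mathcal I(a,b)\ge\frac12(f(b)-f(a))-o(1)$. Add this inequality for the three intervals $[0,a]$, $[a,b]$ and $[b,1]$, and compare with (10) and (11). We find that
$$f(1)=2\alpha,\qquad \mathcal I(a,b)\to\tfrac12\big(f(b)-f(a)\big)\quad\text{for all }a\le b. \tag{12}$$

### Step 2: $f'\in\{0,2\}$ almost everywhere

For $h\in\{\frac12,\frac14,\dots\}$, let $\theta^{(h)}$ be the slope $\theta$ rounded down to a multiple of $\delta_h$. The functions $a\mapsto n^{-1}I(p_a;\theta^{(h)})$ are nondecreasing. Up to errors $O(1/n)$, they are 2-Lipschitz and bounded by $h$. Along a diagonal subsequence they converge uniformly, for each $h$, to a function $\phi_h:[0,1]\to[0,h]$. Then
$$\sum_h\int_0^{1-h}\frac{\phi_h(a+h)-\phi_h(a)}h\,da\le\sum_h\frac1h\int_{1-h}^1\phi_h\le\sum_hh<\infty .$$
The integrands are nonnegative. So for almost every $a\in(0,1)$, the derivative $f'(a)$ exists and $\phi_h(a+h)-\phi_h(a)=o(h)$ as $h\to0$.

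Suppose that $t=f'(a)\in(0,2)$ at such a point. Take $\epsilon=\epsilon(s,t)$ from Proposition 5 and put $\xi=\epsilon^2/100$. Fix $h$ so small that $b=a+h\le1$ and
$$\phi_h(b)-\phi_h(a)\le\xi h,\qquad|f(c)-f(a)-t(c-a)|\le\xi h\quad(a\le c\le b). \tag{13}$$
Zoom in on $[a,b]$ as in Section 2, obtaining $q$ and $\Delta=2^{-m}$, where $m=hn+O(1)$. Write
$$Q=p_a,\qquad\vartheta=\theta^{(h)},\qquad W=\lfloor\pi_\vartheta q/\Delta\rfloor .$$
The pair $(Q,\ell)$ determines $\vartheta$ and leaves $O(1)$ possibilities for $W$. Also, $W$ is a function of $(q,\vartheta)$. Hence, for large $n$, (12) and (13) give
$$H(W\mid\vartheta,Q)\le I(q;\vartheta,W\mid Q)\le I(q;\ell\mid Q)+O(1)\le(t/2+\xi)m,$$
$$I(q;\vartheta\mid Q)\le2\xi m .$$

The quantities $H(W\mid\vartheta,Q)$ and $I(q;\vartheta\mid Q)$ are the expectations of
$$U=-\log\mathbb P(W\mid\vartheta,Q),\qquad V=\log\frac{\mathbb P(q,\vartheta\mid Q)}{\mathbb P(q\mid Q)\,\mathbb P(\vartheta\mid Q)},$$
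where each probability is evaluated at the values actually taken. We have $U\ge0$ and $\mathbb E\max\{-V,0\}\le\mathbb E2^{-V}\le1$. So $\mathbb E\max\{V,0\}\le3\xi m$ for large $n$, and Markov's inequality gives
$$\mathbb P\big(U\le(t/2+\epsilon)m\big)\ge\frac{\epsilon-\xi}{t/2+\epsilon}\ge\frac\epsilon3,\qquad\mathbb P\big(V>\epsilon m/2\big)\le\frac{6\xi}\epsilon<\frac{\epsilon}{16}.$$

By (2), (13) and Markov's inequality at each of the $m+1$ dyadic scales, $\mu^Q$ fails to be $(\Delta,t,\epsilon)$-regular with probability at most $2(m+1)\Delta^{\epsilon-2\xi}=o(1)$. We can therefore fix a value of $Q$ such that $\mu^Q$ is regular and the event
$$U\le(t/2+\epsilon)m,\qquad V\le\epsilon m/2 \tag{14}$$
has conditional probability at least $\epsilon/4$.

Let $\nu$ be the law of $\vartheta$ given this value of $Q$. By (c), $\nu(J)\le\Delta^{-\epsilon}|J|^s$ for $|J|\ge\Delta$ and large $n$. Let $G_\vartheta$ be the set of $q$ for which $(q,\vartheta)$ has positive conditional probability and satisfies (14). The bounds on $U$ and $V$ give, respectively,
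$$|\pi_\vartheta G_\vartheta|_\Delta\le\Delta^{-t/2-\epsilon},\qquad\int\mu^Q(G_\vartheta)\,d\nu(\vartheta)\ge\frac\epsilon4\,\Delta^{\epsilon/2}\ge\Delta^\epsilon .$$
This contradicts Proposition 5. So $f'\in\{0,2\}$ almost everywhere.

### Step 3: conclusion

The Lipschitz function $f$ satisfies $f(0)=0<f(1-\alpha)$. By Step 2, there is $a<1-\alpha$ with $f'(a)=2$. By (12),
$$f(1)-f(a)\le2\alpha<2(1-a).$$
So we can choose $t\in(2-s,2)$ with $f(1)-f(a)<t(1-a)$.

The function $c\mapsto f(c)-f(a)-t(c-a)$ is positive just to the right of $a$ and negative at 1. Let $b$ be its first zero after $a$. Then $f(c)-f(a)\ge(2-s)(c-a)$ on $[a,b]$, and Corollary 3 gives
$$\mathcal I(a,b)\ge b-a-o(1).$$
But (12) gives $\mathcal I(a,b)\to t(b-a)/2<b-a$. This contradiction proves Theorem B. ∎

## 7. Proof of Theorem A

This is the usual discretization; compare [HSY]. We use Hausdorff content $\mathcal H^\sigma_\infty$, which is countably subadditive on arbitrary sets, so no measurability is needed.

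Let $E$ be a bounded subset of $\mathbb R$ or $\mathbb R^2$ with $\mathcal H^\sigma_\infty(E)\ge\kappa>0$. Then $E$ carries a finitely supported probability measure giving mass $\lesssim r^\sigma/\kappa$ to every ball of radius $r\ge\delta$. To see this, apply Frostman's lemma [M, Theorem 8.8] to $\overline E$, and move the mass to a finite $\delta$-net in $E$. We call the result a Frostman measure on $E$.

Let $\mathcal F$ be an $(s,t)$-Furstenberg set. Fix $s'\in(s/2,s)$, $t'\in(t/2,t)$ and $d>\dim_H\mathcal F$. Let $\eta$ be given by Theorem B for the parameters $s/2$ and $u=t(2-t)/4$.

Regard $\mathcal F$ as a subset of the $(\theta,\beta)$-plane. The non-vertical lines of this plane are the graphs $\theta\mapsto\pi_\theta p$, for $p\in\mathbb R^2$. By countable stability of dimension and an affine change of coordinates, we may assume that there are $c>0$ and $E\subset[0,1)^2$ with
$$\mathcal H^{t'}_\infty(E)>c,\qquad\mathcal H^{s'}_\infty\{\omega\in[0,1):(\omega,\pi_\omega p)\in\mathcal F\}>c\quad(p\in E).$$

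Take $n_0$ large, with $\sum_{n\ge n_0}n^{-2}<c$. Cover $\mathcal F$ by families $\mathcal Q_n$, $n\ge n_0$, where $\mathcal Q_n$ consists of at most $2^{nd}$ dyadic squares of side $2^{-n}$. Using subadditivity twice, we find $n\ge n_0$ and $E'\subset E$ with $\mathcal H^{t'}_\infty(E')\ge n^{-2}$ such that, for each $p\in E'$, the set
$$\Theta_p=\Big\{\omega\in[0,1):(\omega,\pi_\omega p)\in\bigcup\mathcal Q_n\Big\}$$
has $\mathcal H^{s'}_\infty(\Theta_p)\ge n^{-2}$.

Put $\delta=2^{-n}$. Draw $p$ from a Frostman measure on $E'$, and then draw $\omega$ from a Frostman measure on $\Theta_p$. Let $\ell$ be the lower left corner of the square of $\mathcal Q_n$ containing $(\omega,\pi_\omega p)$. Then $(p,\ell)$ is a $\delta$-incidence. For large $n_0$ it satisfies (a)–(d), with exponent $s/2$ in (c) and with
$$N=\delta^{-t'/2},\qquad M=n^{-3}\delta^{-s'} .$$
For (b), note that a ball of radius $N\delta$ has mass $\lesssim n^2\delta^{t'(1-t'/2)}$, and that $t'(1-t'/2)>u$.

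Theorem B now gives
$$2^{nd}\ge|\mathcal Q_n|\ge n^{-3}\,2^{n(s'+t'/2+\eta)}.$$
Letting $n_0\to\infty$, we get $d\ge s'+t'/2+\eta$. Finally, let $s'\to s$, $t'\to t$ and $d\to\dim_H\mathcal F$. Since $\eta$ depends only on $s$ and $t$, this proves Theorem A. ∎
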